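# Gaussian fluctuations and the second-order term for minimum edge-disjoint spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_n$ be the minimum total weight of $k\ge2$ edge-disjoint spanning trees in the complete graph with i.i.d. edge weights. Shabanov and Zvonkov found the limit of $W_n$ in probability. Under the same hypothesis we prove a central limit theorem with an explicit variance. For smooth weight distributions we also find the $1/n$ term of $\mathbb EW_n$. The main tool is an exact identity in law: the maximum of (edges) $-\,k\,$(vertices) over subgraphs of a Poisson random hypergraph can be expressed through independent Gamma variables on the vertices.

## 1. Introduction

Give the edges of $K_n$ independent weights distributed as $X\ge0$, where
$$\mathbb P(X\le x)=x+o(x)\qquad(x\downarrow0).\tag{1}$$
The case $\mathbb P(X\le x)\sim ax$ reduces to this by scaling. Let $W_n$ be the minimum total weight of $k$ edge-disjoint spanning trees.

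### Previous results

For $k=1$ and uniform weights, Frieze [6] proved that $W_n\to\zeta(3)$. Janson [9] proved a central limit theorem, whose variance Wästlund [16] evaluated as $6\zeta(4)-4\zeta(3)$. Cooper, Frieze, Ince, Janson and Spencer [4] found the terms of order $n^{-1}$ and $n^{-4/3}$ in the mean. A central limit theorem for the minimum arborescence is proved in [2].

For $k\ge2$, to our knowledge, only the first-order limit was known. To state it, let $\Gamma$ be a sum of $k$ independent $\mathrm{Exp}(1)$ variables, and put
$$F(x)=\mathbb P(\Gamma\le x)=\mathbb P(\mathrm{Po}(x)\ge k),\qquad g(x)=\mathbb E(x-\Gamma)^+=\int_0^xF.$$
Let $\lambda_*$ be the unique positive root of $xF(x)=2g(x)$, and let $t_*=\lambda_*/F(\lambda_*)$. This is the $k$-orientability threshold [3, 5], at which the $(k+1)$-core of $G(n,t/n)$ has average degree $2k$. It is called $2c_k'$ in [15].

Put $\beta(t)=0$ for $t<t_*$. For $t\ge t_*$, let $\beta(t)$ be the largest root of $\beta=F(t\beta)$. Write $\lambda(t)=t\beta(t)$. Extending the case $k=2$ of Frieze and Johansson [7], Shabanov and Zvonkov [15] proved that under (1),
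$$W_n\xrightarrow{\ p\ }\mu_k:=\frac12\int_0^\infty t(1-\beta(t)^2)\,dt.$$
Related first-order results are known for arboricity [8], orientability [11] and rigidity [12].

### New results

Define
$$I=\int_0^\infty t^2(1-\beta^2)\,dt,\qquad J=\int_0^\infty t(1-\beta)\,dt,\qquad \psi(x)=\int_0^\infty(x-\lambda(t))^+dt,$$
$$\sigma_k^2=\operatorname{Var}\psi(\Gamma)-I,\qquad a_k=\frac{k+2}{2}J-\frac38I-\frac{3k-1}{2}t_*.$$

**Theorem 1.** Fix $k\ge2$ and assume (1).

(i) We have $\sigma_k^2>0$, and there are numbers $m_n\to\mu_k$ such that
$$\sqrt n\,(W_n-m_n)\xrightarrow{\ d\ }N(0,\sigma_k^2).$$
If $\mathbb P(X\le x)=x+o(x^{3/2})$, one can take $m_n=\mu_k$. If $\mathbb EX^2<\infty$, then $n\operatorname{Var}W_n\to\sigma_k^2$.

(ii) If $\mathbb EX<\infty$ and $\mathbb P(X\le x)=x+bx^2+o(x^2)$, then
$$\mathbb EW_n=\mu_k+\frac{a_k-bI/2}{n}+o\Big(\frac1n\Big).$$

Uniform weights have $b=0$ and exponential weights have $b=-1/2$. Numerically, $\mu_2\approx4.1704$, $\sigma_2^2\approx11.16$ and $a_2\approx-3.34$.

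As a check, formally setting $k=1$ gives $t_*=1$, $J=\zeta(2)$, $I=4\zeta(3)$ and $\operatorname{Var}\psi(\Gamma)=6\zeta(4)$. This recovers the Janson–Wästlund variance. It also gives $a_1=\frac32(\zeta(2)-\zeta(3))-1$, which is the coefficient in [4] without the contribution of unicyclic components. Those components have no analogue for $k\ge2$.

A *$k$-component* of a graph (a "$k$-deeply connected component" in [15]) is a maximal vertex set whose induced subgraph has $k$ edge-disjoint spanning trees. The next theorem answers Question 4 of [15] for the binomial model.

**Theorem 2.** Fix $k\ge2$ and $s>t_*$, and write $\beta=\beta(s)$. The order $N_n$ of the largest $k$-component of $G(n,s/n)$ satisfies
$$\frac{N_n-\beta n}{\sqrt n}\xrightarrow{\ d\ }N\Big(0,\frac{\beta(1-\beta)}{(1-sF'(s\beta))^2}\Big).$$

Both theorems come from an exact identity. Let $H$ be a hypergraph on a finite set $V$, with repeated edges allowed. Write $|H|$ for its number of edges, and put
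$$f_H(A)=|H[A]|-k|A|,\qquad \nu(H)=\max_{A\subseteq V}f_H(A).$$
Let $B(H)$ be the largest maximizer.

**Theorem 3.** Let $k\ge1$. Suppose copies of each nonempty $e\subseteq V$ arrive according to independent Poisson processes of rates $r_e\ge0$. Let $M_t$ be the hypergraph at time $t$, and put $r(A)=\sum_{e\subseteq A}r_e$. Let $(\Gamma_v)_{v\in V}$ be independent copies of $\Gamma$, and let
$$\Phi_t=\max_{A\subseteq V}\Big(t\,r(A)-\sum_{v\in A}\Gamma_v\Big),$$
with largest maximizer $\widetilde B_t$. If $\Pi$ is an independent unit-rate Poisson process, then
$$\big(B(M_t),\nu(M_t)\big)_{t\ge0}\overset d=\big(\widetilde B_t,\Pi(\Phi_t)\big)_{t\ge0}.$$

The special case $\mathbb P(B(M_t)=\emptyset)=\mathbb P(\widetilde B_t=\emptyset)$ is closely related to Postnikov's volume formula for Minkowski sums of simplices [13]. Wästlund's exact formulas [17] for other optimization problems are similar in spirit. Our proof uses neither. Writing the optimum as an integral of a rank deficiency is standard [1, 7, 9].

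### Conventions and standard tools

Put $L=\log^2n$. The notation $\widetilde O$ hides powers of $\log n$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. The letters $c,C$ denote positive constants independent of $n$.

Let $\varphi$ be a function of independent Poisson variables $P_i$ with means $\ell_i$, and let $\nabla_i\varphi$ be its increment when $P_i$ increases by one. We use the identities and the Poincaré inequality (see [10])
$$\partial_{\ell_i}\mathbb E\varphi=\mathbb E\nabla_i\varphi,\qquad \operatorname{Cov}(\varphi,P_i)=\ell_i\,\mathbb E\nabla_i\varphi,\qquad \operatorname{Var}\varphi\le\sum_i\ell_i\,\mathbb E(\nabla_i\varphi)^2.\tag{2}$$
For Lipschitz $q$, integration by parts gives
$$\mathbb E[(\Gamma-k)q(\Gamma)]=\mathbb E[\Gamma q'(\Gamma)].\tag{3}$$

## 2. Proof of Theorem 3

Both models maximize a function $f(A)=\sum_{e\subseteq A}w_e-\sum_{v\in A}c_v$ with $w_e\ge0$. Such a function is supermodular, so it has a largest maximizer $B$, which contains all the others. We use three facts.

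**(F1)** Increasing the $w_e$ can only enlarge $B$. Indeed, if $f'$ and $B'$ are the new function and set, then
$$f'(B\cup B')-f'(B')\ge f(B\cup B')-f(B')\ge f(B)-f(B\cap B')\ge0.$$

**(F2)** $B=A$ if and only if $f(S)\le f(A)$ for all $S\subseteq A$ and $f(S)<f(A)$ for all $S\supsetneq A$. This follows from $f(S)\le f(S\cup A)+f(S\cap A)-f(A)$.

**(F3)** $\nu(H+e)=\nu(H)+\mathbf 1\{e\subseteq B(H)\}$, because $f_H$ is integer-valued.

The first condition in (F2) says that the *restriction* to $A$ has largest maximizer $A$. The second says that the *contraction* by $A$ has largest maximizer $\emptyset$. Here the contraction has ground set $V\setminus A$, and each $e\not\subseteq A$ is replaced by $e\setminus A$. In both models, the restriction and contraction are independent models of the same type. Their rates are the same in the two models.

**Step 1: one time.** Absorb $t$ into the rates and write $B=B(M_1)$, $\widetilde B=\widetilde B_1$. We show $B\overset d=\widetilde B$ by induction on $|V|$.

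By (F2) and induction, $\mathbb P(B=A)=\mathbb P(\widetilde B=A)$ whenever $\emptyset\ne A\ne V$. (For $|V|=1$ this is vacuous.) It remains to show that
$$\delta(r):=\mathbb P(B=V)-\mathbb P(\widetilde B=V)$$
vanishes.

Let $\Theta(r)=\mathbb E\nu(M_1)-\mathbb E\Phi_1$. By (2) and (F3), $\partial_{r_e}\mathbb E\nu(M_1)=\mathbb P(e\subseteq B)$. The maximizer in the Gamma model is almost surely unique, so $\partial_{r_e}\mathbb E\Phi_1=\mathbb P(e\subseteq\widetilde B)$. Both derivatives are continuous in $r$. The contributions of nonempty proper subsets cancel, and so
$$\partial_{r_e}\Theta(r)=\delta(r)\quad\text{for every nonempty }e\subseteq V.$$

Hence $\Theta$ depends only on $s=\sum_er_e$. To evaluate it, put all the rate on $e=V$:
$$\Theta=\mathbb E\big(\mathrm{Po}(s)-k|V|\big)^+-\mathbb E\Big(s-\sum_v\Gamma_v\Big)^+.$$
Both terms vanish at $s=0$, and both have derivative $\mathbb P(\mathrm{Po}(s)\ge k|V|)$. Thus $\Theta\equiv0$, and therefore $\delta\equiv0$.

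**Step 2: several times.** Fix $t_1<\dots<t_j$ and $A_1\subseteq\dots\subseteq A_j$. Consider the event that the largest maximizer at time $t_i$ is $A_i$ for every $i$. We show that it has the same probability in both models, by induction on $|V|$ and then on $j$.

By (F1) and (F2), this event is the intersection of two independent events. One is the same event for the restriction to $A_j$. The other is that the contraction by $A_j$ has largest maximizer $\emptyset$ at time $t_j$.

If $A_j\ne V$, the probabilities therefore agree by induction and Step 1. The case $A_j=V$ follows by subtracting the other cases from the law at the first $j-1$ times. Both processes are right-continuous, so $(B(M_t))_t\overset d=(\widetilde B_t)_t$.

**Step 3: the value.** Build $M_t$ from two independent copies of the Poisson input. Use an arrival $e$ of the first copy if $e\not\subseteq B(M_{t-})$, and an arrival of the second copy if $e\subseteq B(M_{t-})$. By memorylessness the result has the correct law.

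Let $M'_t$ consist of the used arrivals from the first copy. Then $B(M_t)=B(M_t')$, by induction over arrivals. Indeed, suppose both sets equal $A$ just before an arrival. Afterwards both contain $A$, by (F1). All edges of $M_t\setminus M_t'$ lie in $A$, so $f_{M_t}-f_{M'_t}$ is constant on supersets of $A$. The two new sets therefore agree.

Thus the whole process $(B(M_t))_t$ is a function of the first copy. By (F3), $\nu(M_t)$ counts the used arrivals of the second copy. Given the first copy, these form a Poisson process of intensity $r(B(M_t))$. Finally, $\Phi_t=\int_0^tr(\widetilde B_s)\,ds$, since $\Phi$ is a maximum of finitely many affine functions and $\Phi_0=0$. ∎

## 3. The Gamma model for the complete graph

From now on $k\ge2$ and $V=[n]$. Each pair has rate $1/n$ and each loop has rate $1/(2n)$, so $r(A)=|A|^2/(2n)$. Define
$$\alpha_n(x)=\frac1{\sqrt n}\sum_v\big(\mathbf 1\{\Gamma_v\le x\}-F(x)\big),\qquad Z_n(x)=\int_0^x\alpha_n,\qquad h_t(x)=g(x)-\frac{x^2}{2t}.$$
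Maximizing $\sum_{v\in A}(x-\Gamma_v)-nx^2/(2t)$ over $A$ and $x$ in either order gives
$$\Phi_t=\max_{x\ge0}\hat h_t(x),\qquad \hat h_t(x):=\sum_v(x-\Gamma_v)^+-\frac{nx^2}{2t}=nh_t(x)+\sqrt n\,Z_n(x).\tag{4}$$
The maximum is attained at $x=t|\widetilde B_t|/n\le t$. The maximum $\phi(t)$ of $h_t$ is also attained in $[0,t]$, so
$$|\Phi_t-n\phi(t)|\le t\sqrt n\,\|\alpha_n\|_\infty.\tag{5}$$
The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality states that $\mathbb P(\|\alpha_n\|_\infty>x)\le2e^{-2x^2}$.

### The deterministic problem

The function
$$\frac{xF'(x)}{F(x)}=k\Big(\sum_{j\ge0}\frac{k!\,x^j}{(k+j)!}\Big)^{-1}$$
decreases strictly from $k$ to $0$. Let $x_c$ be the point where it equals $1$. Then $x/F(x)$ decreases from $\infty$ to a minimum $t_c$ at $x_c$, and then increases to $\infty$. Also, $xF-2g$ increases from $0$ until $x_c$ and then decreases to $-\infty$. So $\lambda_*$ is unique, $\lambda_*>x_c$, and $t_*>t_c$.

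We have $h_t'(x)=F(x)-x/t$. Hence $h_t$ is decreasing if $t\le t_c$. If $t>t_c$, its local maxima are $0$ and the largest root $y=y(t)>x_c$ of $y=tF(y)$. The quantity $\theta(t)=tF'(y)$ is less than $1$ and decreases in $t$, and
$$h_t''(0)=-\frac1t,\qquad h_t''(y)=-\frac{1-\theta}t,\qquad y'(t)=\frac{F(y)}{1-\theta}.$$

Put $\chi(t)=h_t(y(t))$. Then $\chi'=F(y)^2/2>0$ and $\chi(t_*)=0$. So for $t\ne t_*$ the unique maximizer of $h_t$ is $\lambda(t)$, and $\phi'=\beta^2/2$. By (4) and Theorem 3,
$$|B(M_t)|/n\xrightarrow{\ p\ }\beta(t)\qquad(t\ne t_*).\tag{6}$$

Let $d(t)=k-t/2+\phi(t)$. Since $\phi=t\beta^2/2-\mathbb E[\Gamma;\Gamma\le\lambda]$, we have
$$d'=-\tfrac12(1-\beta^2),\qquad d-td'=\mathbb E[\Gamma;\Gamma>\lambda].\tag{7}$$
Both $1-\beta$ and $d$ decay exponentially. Integration by parts gives
$$\int_0^\infty d(t)\,dt=\mu_k,\qquad \int_0^\infty t\,d(t)\,dt=\frac I4.\tag{8}$$

### Expansion of the maximum

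Fix $t_1\in(t_c,t_*)$ and put $w=n^{-2/5}$.

**Lemma 4.** W.o.p. the following hold uniformly in $t$. For $t<t_1$, we have $\Phi_t=\widetilde O(n^{-1/4})$. For $t_1\le t\le L$,
$$\Phi_t=\Big(n\chi(t)+\sqrt n\,Z_n(y)+\frac{t\,\alpha_n(y)^2}{2(1-\theta)}\Big)^++\widetilde O(n^{-1/4}).\tag{9}$$
If $|t-t_*|\ge w$, the expression in brackets has the sign of $t-t_*$. For $t_*+w\le t\le L$,
$$|\widetilde B_t|=n\beta+\frac{\sqrt n\,\alpha_n(\lambda)}{1-\theta}+\widetilde O(n^{3/8}).\tag{10}$$

*Proof.* Let $\mathcal Y_t=\{0\}$ for $t<t_1$, and $\mathcal Y_t=\{0,y(t)\}$ otherwise. We claim that for all $t>0$ and $x\ge0$ there is $x_0\in\mathcal Y_t$ with
$$h_t(x)\le h_t(x_0)-\frac{c}{1+t}(x-x_0)^2.\tag{11}$$

- For $t<t_1$, use $h_t(x)\le h_{t_1}(x)\le-cx^2$.
- For $t$ in a compact subset of $[t_1,\infty)$, use the negative second derivatives near $0$ and $y$. Away from these points, take $x_0$ to be a global maximizer, and use compactness and $h_t(x)\le x-x^2/(2t)$.
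- For large $t$, we have $h_t(y)\ge h_t(t)\ge t/2-k$, whereas $h_t\le3t/8$ on $[0,t/2]$. So $y\in(t/2,t]$. Also $h_t''\le-1/(2t)$ on $[t/2,\infty)$. These bounds give (11) with $x_0=y$.

By DKW, w.o.p. $\|\alpha_n\|_\infty\le\log n$. By Bernstein's inequality and a union bound over a grid of $F$-mesh $1/n$, w.o.p. $|\alpha_n(x)-\alpha_n(x')|=\widetilde O(n^{-1/4})$ whenever $|x-x'|\le L^2/\sqrt n$.

The function $Z_n$ is $\|\alpha_n\|_\infty$-Lipschitz. So (11) places every maximizer of $\hat h_t$ within $L^2/\sqrt n$ of some $x_0\in\mathcal Y_t$. As $h_t'''=F''$ is bounded, for $|u|\le L^2/\sqrt n$ and $x_0+u\ge0$ we have
$$\hat h_t(x_0+u)=\hat h_t(x_0)+\sqrt n\,\alpha_n(x_0)u+\tfrac n2h_t''(x_0)u^2+\widetilde O(n^{-1/4}).$$

Near $0$ the maximum is $\widetilde O(n^{-1/4})$, because $\hat h_t(0)=\alpha_n(0)=0$. Near $y$ the quadratic is maximized at $u_0=t\alpha_n(y)/(\sqrt n(1-\theta))$, where its value is the bracket in (9). This proves the estimates for $\Phi_t$.

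If $|t-t_*|\ge w$, then $n|\chi(t)|\ge cn^{3/5}$, which dominates the other terms. For $t\ge t_*+w$ every maximizer therefore has the form $y+u$ with $n(u-u_0)^2=\widetilde O(n^{-1/4})$. This gives (10). ∎

**Lemma 5.** $\displaystyle\int_0^L\big(\mathbb E\Phi_t-n\phi(t)\big)\,dt\to\frac J2-\frac{k-1}2t_*$.

*Proof.* All variables here are polynomially bounded, so the exceptional event of Lemma 4 is negligible. Times below $t_*-w$ contribute $o(1)$.

*Times above $t_*+w$.* We have $\mathbb EZ_n(\lambda)=0$ and $\mathbb E\alpha_n(\lambda)^2=\beta(1-\beta)$. Also $\beta/(1-\theta)=\lambda'=\beta+t\beta'$. So the contribution tends to
$$\int_{t_*}^\infty\frac{t\beta(1-\beta)}{2(1-\theta)}dt=\int_{t_*}^\infty\Big(\frac{t(1-\beta)}2-\frac14\big(t^2(1-\beta)^2\big)'\Big)dt=\frac J2-\frac{t_*\lambda_*}2+\frac{\lambda_*^2}4.\tag{12}$$

*The window $|t-t_*|\le w$.* Write $\beta_*=\beta(t_*)$, $A=n\beta_*^2/2$, $Z=\sqrt nZ_n(\lambda_*)$ and $u=t-t_*$. By (9), w.o.p.
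$$\Phi_t-n\phi(t)=(Au+Z)^+-(Au)^++O(n^{1/5}).$$
The error integrates to $o(1)$. W.o.p. $|Z|\le Aw$, and then the main term integrates to $Zw+Z^2/(2A)$. So the window contributes $\operatorname{Var}(Y)/\beta_*^2+o(1)$, where $Y=(\lambda_*-\Gamma)^+$.

The equation defining $\lambda_*$ gives $\mathbb EY=\mathbb E[\Gamma;\Gamma\le\lambda_*]=\lambda_*\beta_*/2$. By (3),
$$(\lambda_*-k)\mathbb EY-\mathbb EY^2=-\mathbb E[\Gamma;\Gamma\le\lambda_*].$$
Hence
$$\frac{\operatorname{Var}Y}{\beta_*^2}=\frac{t_*(\lambda_*-k+1)}2-\frac{\lambda_*^2}4.$$
Adding (12) proves the lemma. ∎

## 4. Rank deficiencies and tail bounds

For a multigraph $H$ on $[n]$, put $D(H)=kn-|H|+\nu(H)\ge0$. By (F3), adding an edge $e$ decreases $D$ by $\mathbf 1\{e\not\subseteq B(H)\}$. From the definitions,
$$\#\{\text{edges of }H\text{ not inside }B(H)\}=k(n-|B(H)|)-D(H).\tag{13}$$
By Theorem 3,
$$\mathbb ED(M_t)=n\,d(t)+\mathbb E\Phi_t-n\phi(t).\tag{14}$$

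For a simple graph $G$, let $\operatorname{rk}G$ be the largest size of a union of $k$ forests in $G$, and put $\Delta(G)=k(n-1)-\operatorname{rk}G$. We use the following standard consequences of the matroid union theorem; see [14, Chapter 51] and [15, Sections 2–3].

- The function $\operatorname{rk}$ is a matroid rank function.
- The $k$-components partition $[n]$. A new edge raises the rank exactly when it joins two different $k$-components.
- We have
$$\operatorname{rk}G=\min_{\mathcal P}\big(\mathrm{cr}(\mathcal P)+k(n-|\mathcal P|)\big),\tag{15}$$
where $\mathcal P$ ranges over vertex partitions and $\mathrm{cr}$ counts edges between parts. The partition into $k$-components is optimal. Every part of an optimal partition induces $k$ edge-disjoint spanning trees.

Two distinct $k$-components are joined by fewer than $k$ edges, since otherwise their trees could be linked.

Let $\kappa(G)$ be the number of $k$-components with more than one vertex. By (15),
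$$|G|-\operatorname{rk}G=\max_{\mathcal P}\sum_{A\in\mathcal P}(f_G(A)+k),$$
where singletons contribute $0$. Since $\Delta-D+k=|G|-\operatorname{rk}G-\nu$, it follows that
$$k\,\mathbf 1\{B(G)\ne\emptyset\}\le\Delta(G)-D(G)+k\le k\,\kappa(G).\tag{16}$$
For the lower bound, use the partition into $B(G)$ and singletons. For the upper bound, use the nontrivial $k$-components $A_i$ and $\sum_if_G(A_i)\le f_G(\bigcup_iA_i)\le\nu(G)$.

Let $G_t$ be the simple graph underlying $M_t$. It has law $G(n,1-e^{-t/n})$.

**Lemma 6.** For $t\le L$ and vertices $u,v$, the following events have probability at most $Ce^{-ct}$:

- $v\notin B(G_t)$;
- $u$ and $v$ lie in different $k$-components of $G_t$.

Consequently $\mathbb ED(M_t)$, $\mathbb ED(G_t)$ and $\mathbb E\Delta(G_t)$ are at most $Cne^{-ct}$, and $\operatorname{Var}D(M_t)\le Cnte^{-ct}$.

*Proof.* By Chernoff's bound, there is a constant $t_2$ with the following property. With probability at least $1-e^{-n}$, every cut of $G_{t_2}$ with both sides of size at least $n/3$ has more than $kn$ edges.

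By (13), at most $kn$ edges are not inside $B(G_{t_2})$. By (15), at most $kn$ edges join different $k$-components. So on this event both $B(G_{t_2})$ and the largest $k$-component have at least $n/3$ vertices.

Any vertex that later has $k$ neighbours in one of these sets joins it. For a given vertex, this has not happened by time $t$ with probability at most
$$\mathbb P\big(\mathrm{Bin}(\lceil n/3\rceil,1-e^{-(t-t_2)/n})<k\big)\le Ce^{-ct}.$$
This proves the two probability bounds.

For the means, use $D(M_t)\le D(G_t)\le k(n-|B(G_t)|)$, and note that $\Delta(G_t)$ is at most $k$ times the number of vertices outside the $k$-component of vertex $1$. Finally, (2) gives
$$\operatorname{Var}D(M_t)\le\frac t{2n}\mathbb E\big(n^2-|B(M_t)|^2\big)\le t\,\mathbb E\big(n-|B(G_t)|\big).\qquad∎$$

## 5. A central limit theorem for the multigraph

Let $S_n=\int_0^LD(M_t)\,dt$.

**Proposition 7.** We have $(S_n-\mathbb ES_n)/\sqrt n\xrightarrow{d}N(0,\sigma_k^2)$ and $\operatorname{Var}S_n/n\to\sigma_k^2>0$.

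*Proof.* Fix $T$ and put
$$U_n=\frac1{\sqrt n}\int_0^T\Big(|M_t|-\frac{nt}2\Big)dt,\qquad Y_n=\frac1{\sqrt n}\int_0^T\big(\nu(M_t)-n\phi(t)\big)dt.$$
Then $Y_n-U_n=n^{-1/2}\int_0^T(D(M_t)-n\,d(t))\,dt$. Theorem 3 describes $Y_n$ alone. We recover the joint limit by exponential tilting, reversing the usual use of Le Cam's third lemma. Double integrals below are over $[0,T]^2$.

*Tilting.* For real $z$, let $\mathbb P_z$ have density $e^{zU_n}/\mathbb Ee^{zU_n}$. An arrival at time $u\le T$ contributes $(T-u)/\sqrt n$ to $U_n$. Hence
$$\log\mathbb Ee^{zU_n}\to\frac{z^2}2v_1,\qquad v_1=\frac{T^3}6=\iint\frac{s\wedge t}2\,ds\,dt.$$
Under $\mathbb P_z$ all rates at time $u\le T$ are multiplied by $e^{z(T-u)/\sqrt n}$. So the tilted process is the original process observed at the times
$$t'=\int_0^te^{z(T-u)/\sqrt n}du=t+\frac z{\sqrt n}\Big(Tt-\frac{t^2}2\Big)+O(1/n).$$
By Theorem 3, the law of $Y_n$ under $\mathbb P_z$ is that of
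$$\int_0^T\Big[\frac{\Pi(\Phi_{t'})-\Phi_{t'}}{\sqrt n}+\frac{\Phi_{t'}-n\phi(t')}{\sqrt n}+\sqrt n\big(\phi(t')-\phi(t)\big)\Big]dt.$$

We treat the three terms in turn.

1. By (5), $\Phi_{t'}/n\to\phi(t)$ uniformly in probability. By Donsker's theorem, the first term is $(\Pi(n\phi(t))-n\phi(t))/\sqrt n+o_p(1)$, uniformly in $t$.
2. The second term is bounded by $(T+1)\|\alpha_n\|_\infty$. By Lemma 4, it equals $Z_n(\lambda(t))+o_p(1)$ uniformly outside any fixed neighbourhood of $t_*$.
3. The third term converges boundedly, for $t\ne t_*$, to $z(Tt-t^2/2)\phi'(t)$.

After these replacements, the first two integrals are independent, and each is a normalized sum of $n$ centred i.i.d. variables. So under $\mathbb P_z$ we have $Y_n\xrightarrow{d}N(zv_{12},v_2)$, where
$$v_{12}=\iint(s\wedge t)\phi'(t)\,ds\,dt,$$
$$v_2=\iint\Big[\phi(s\wedge t)+\operatorname{Cov}\big((\lambda(s)-\Gamma)^+,(\lambda(t)-\Gamma)^+\big)\Big]ds\,dt.$$
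Thus, for real $z$ and $\xi$,
$$\mathbb Ee^{zU_n+i\xi Y_n}\to\exp\big(z^2v_1/2+i\xi zv_{12}-\xi^2v_2/2\big).$$

The left side is entire in $z$ and locally bounded uniformly in $n$. By Vitali's theorem the convergence extends to $z=-i\xi$. Therefore
$$Y_n-U_n\xrightarrow{\ d\ }N(0,v(T)),\qquad v(T)=v_1-2v_{12}+v_2.$$
The fourth moments of $U_n$ are bounded. So are those of $Y_n$, by Theorem 3, (5), DKW and $\Phi_t\le nt/2$. Hence the mean and variance of $Y_n-U_n$ converge as well.

*The variance.* We have $v(T)=\iint\Sigma(s,t)\,ds\,dt$, where $\Sigma$ is symmetric and, for $s\le t$,
$$\Sigma(s,t)=\frac s2-s\phi'(s)-s\phi'(t)+\phi(s)+\operatorname{Cov}\big((\lambda(s)-\Gamma)^+,(\lambda(t)-\Gamma)^+\big).$$
Substitute $\phi=d-k+t/2$ and $(\lambda-\Gamma)^+=(\Gamma-\lambda)^+-\Gamma+\lambda$. We have $\operatorname{Var}\Gamma=k$, and (3) and (7) give $\operatorname{Cov}(\Gamma,(\Gamma-\lambda)^+)=d-td'$. The result is
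$$\Sigma(s,t)=\operatorname{Cov}\big((\Gamma-\lambda(s))^+,(\Gamma-\lambda(t))^+\big)-d(t)+(t-s)d'(t).$$
Since $\psi(x)=O(1+x^2)$, we may let $T\to\infty$. By (7) and (8),
$$v(T)\to\operatorname{Var}\psi(\Gamma)+\int_0^\infty\big(t^2d'(t)-2t\,d(t)\big)dt=\operatorname{Var}\psi(\Gamma)-I=\sigma_k^2.$$

*Removing the cutoff.* By Lemma 6 and Minkowski's inequality, the standard deviation of $n^{-1/2}\int_T^LD(M_t)\,dt$ is at most $C\int_T^\infty\sqrt t\,e^{-ct}dt$. This tends to $0$ as $T\to\infty$, uniformly in $n$. Both convergence statements follow.

*Positivity.* By (2), $\operatorname{Cov}(D(M_t),|M_1|)=(t\wedge1)\frac{d}{dt}\mathbb ED(M_t)\le0$. Hence
$$-\operatorname{Cov}(S_n,|M_1|)\ge\mathbb ED(M_1)-\mathbb ED(M_L)\ge(k-\tfrac12)n-o(1).$$
As $\operatorname{Var}|M_1|=n/2$, Cauchy–Schwarz gives $\sigma_k^2\ge2(k-\frac12)^2$. ∎

## 6. From the multigraph to spanning trees

Call an edge of $M_t$ *extra* if it is a loop or repeats an earlier edge. Let $\mathcal X_t$ be the set of extra edges. Its size is a sum of independent variables, and a direct calculation gives $\mathbb E|\mathcal X_t|\le t/2+t^2/4$ and $\mathbb Ee^{|\mathcal X_L|}\le e^{CL^2}$. In particular $|\mathcal X_L|\le L^3$ w.o.p., and $\mathbb E|\mathcal X_L|^2=\widetilde O(1)$.

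**Lemma 8.** Let $j_n(t)=\mathbb E[D(G_t)-D(M_t)]$. Then $0\le j_n(t)\le Cte^{-ct}$ for $t\le L$. If $t_n\to t\ne t_*$, then
$$j_n(t_n)\to\frac t2\big[(k+1)(1-\beta(t))-d(t)\big].$$

*Proof.* Add the extra edges to $G_t$ one at a time. By (F1) and (F3),
$$\sum_{e\in\mathcal X_t}\mathbf 1\{e\not\subseteq B(M_t-e)\}\le D(G_t)-D(M_t)\le\sum_{e\in\mathcal X_t}\mathbf 1\{e\not\subseteq B(G_t)\},$$
where $M_t-e$ removes one copy of $e$. Put $\omega(H)=(k+1)(n-|B(H)|)-D(H)$. By (13), this is the number of vertices and edges of $H$ not inside $B(H)$.

Given $G_t$, each vertex carries on average $t/(2n)$ loops, and each edge has on average $(1+O(t/n))\,t/(2n)$ extra copies. Thus
$$j_n(t)\le(1+O(t/n))\frac t{2n}\,\mathbb E\omega(G_t).$$
With Lemma 6, this proves the first claim.

In the lower bound, the loops contribute exactly $\frac t{2n}\mathbb E(n-|B(M_t)|)$, by Poisson size-biasing. For a pair $e$ with multiplicity $m_e$,
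$$\mathbb P\big(m_e=2,\ e\not\subseteq B(M_t-e)\big)=\frac t{2n}\,\mathbb P\big(m_e=1,\ e\not\subseteq B(M_t)\big).$$
All but at most $2|\mathcal X_t|$ edges of $M_t$ are pairs of multiplicity one. Hence
$$j_n(t)\ge\frac t{2n}\,\mathbb E\big[\omega(M_t)-2|\mathcal X_t|\big].$$

It remains to identify the limits of these two bounds. By (5), (14) and $j_n(t)=O(1)$, both $\mathbb ED(M_t)/n$ and $\mathbb ED(G_t)/n$ tend to $d(t)$.

We claim that (6) also holds for $G_t$. The upper bound follows from $B(G_t)\subseteq B(M_t)$. For the lower bound, note that for fixed $t$ the multigraph $M_t$ is simple with probability bounded away from zero. Conditioned on this event, it is $G(n,p)$ with $p=t/(n+t)\le1-e^{-t/n}$. So (6) holds for this $G(n,p)$, and $G_t$ stochastically dominates it.

By monotonicity in $t$, all these limits also hold along $t_n\to t$. ∎

**Lemma 9.** We have
$$\int_0^L\mathbb P(\kappa(G_t)\ge2)\,dt=\widetilde O(n^{-3/4}),\tag{17}$$
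$$\mathbb E\sup_{t\le L}\big(\Delta(G_t)-D(M_t)\big)^2=\widetilde O(1),\tag{18}$$
$$\int_0^L\mathbb E\big[\Delta(G_t)-D(G_t)\big]dt\to-kt_*.\tag{19}$$

*Proof.* A nontrivial $k$-component on $j$ vertices has at least $k(j-1)$ edges. Since the graph is simple and $k\ge2$, it has $j\ge4$ and at least $3j/2$ edges.

Call a set *large* if it has more than $n/L^4$ vertices. The probability that some set of $j\in[4,n/L^4]$ vertices spans at least $3j/2$ edges of $G_L$ is at most
$$\sum_{4\le j\le n/L^4}\Big(\frac{en}j\Big)^j\Big(\frac{ejL}{3n}\Big)^{3j/2}\le\sum_{4\le j\le n/L^4}\big(3L^{3/2}\sqrt{j/n}\big)^j=\widetilde O(n^{-2}).$$
Outside this event, all nontrivial $k$-components up to time $L$ are large, so $\kappa(G_t)\le L^4$. We always have $\kappa\le n$. Now (18) follows from (16) and $0\le D(G_t)-D(M_t)\le|\mathcal X_L|$.

To prove (17), let $\mathcal A_t$ be the event that $G_t$ has two large $k$-components. Let $P_t\le n^2/2$ be the number of pairs of vertices in a common $k$-component. It is nondecreasing in $t$.

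Put $h=n^{-3/4}$. On $\mathcal A_t$, the number of new edges between the two components by time $t+h$ is binomial with mean at least $n^{1/4}/(2L^8)$. So they merge with conditional probability at least $1/2$, and
$$\mathbb E(P_{t+h}-P_t)\ge\frac{n^2}{2L^8}\,\mathbb P(\mathcal A_t).$$
The integral of the left side over $[0,L]$ is at most $hn^2/2$. This proves (17). It also gives $\int_0^L\mathbb E(\kappa(G_t)-1)^+dt=o(1)$.

By (16), the quantity $|\Delta(G_t)-D(G_t)+k\mathbf 1\{t<t_*\}|$ is at most
$$k(\kappa(G_t)-1)^++k\mathbf 1\{t<t_*,\ \kappa(G_t)\ge1\}+k\mathbf 1\{t\ge t_*,\ B(G_t)=\emptyset\}.$$
To prove (19), it remains to show that the last two terms have expected integral $o(1)$.

Fix $t<t'<t_*$. A large $k$-component $A$ of $G_t$ has $f_{M_t}(A)\ge-k$. With conditional probability $1-o(1)$ it receives more than $k$ further edges by time $t'$, which forces $\nu(M_{t'})\ge1$. But $\mathbb E\nu(M_{t'})=\mathbb E\Phi_{t'}\to0$ by Lemma 4. So $\mathbb P(\kappa(G_t)\ge1)\to0$, and bounded convergence handles the second term.

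Fix $t>t_*$. By Theorem 3 and (5), w.o.p. $\nu(M_t)\ge n\phi(t)/2$. Then w.o.p. $\nu(G_t)\ge\nu(M_t)-|\mathcal X_t|>0$, so $B(G_u)\ne\emptyset$ for every $u\ge t$. Letting $t\downarrow t_*$ handles the third term. ∎

Put $R_n=\int_0^L\Delta(G_t)\,dt$. By Proposition 7 and (18),
$$\frac{R_n-\mathbb ER_n}{\sqrt n}\xrightarrow{\ d\ }N(0,\sigma_k^2),\qquad\frac{\operatorname{Var}R_n}n\to\sigma_k^2.\tag{20}$$
Combining (8), (14), Lemma 5, Lemma 8 and (19) gives
$$\begin{aligned}\mathbb ER_n&=n\mu_k+\Big(\frac J2-\frac{k-1}2t_*\Big)+\Big(\frac{k+1}2J-\frac I8\Big)-kt_*+o(1)\\&=n\mu_k+a_k+\frac I4+o(1).\end{aligned}\tag{21}$$

## 7. Proof of Theorem 1

Let $\tau_e$ be the first arrival time on the pair $e$, and let $Q$ be the quantile function of $X$. The weights $X_e=Q(1-e^{-\tau_e/n})$ have the required law. Write
$$nX_e=\tau_e+\varepsilon_n(\tau_e),\qquad\varepsilon_n(t)=nQ(1-e^{-t/n})-t.$$
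By (1), $\eta_n:=\sup_{0<t\le L}|\varepsilon_n(t)|/t\to0$.

Let $\mathcal T$ be the matroid basis chosen greedily in order of arrival. Since $Q$ is nondecreasing, $\mathcal T$ has minimum weight. Exactly $\Delta(G_t)$ of its edges arrive after time $t$. So for fixed $p\ge1$, by Lemma 6,
$$\sum_{e\in\mathcal T}(\tau_e\wedge L)^p=\int_0^Lpt^{p-1}\Delta(G_t)\,dt\quad\text{has mean }O(n).\tag{22}$$
Put $\Xi_n=\sum_{e\in\mathcal T}\varepsilon_n(\tau_e\wedge L)$. Then
$$nW_n=R_n+\Xi_n\quad\text{on the event }\Delta(G_L)=0.\tag{23}$$
This event holds w.o.p., by Lemma 6.

**The variance of $\Xi_n$ is $o(n)$.** Let $\Xi_n^e$ be the same sum for the greedy basis of $K_n-e$. Let $\xi_e$ be the first time the ends of $e$ lie in one $k$-component of $G_t-e$. It is finite for large $n$. Both variables are independent of $\tau_e$. For $t\le L$, Lemma 6 gives $\mathbb P(\xi_e>t)\,\mathbb P(\tau_e>t)\le Ce^{-ct}$, and $\mathbb P(\tau_e>t)\ge1/2$.

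We have $\operatorname{rk}G_t-\operatorname{rk}(G_t-e)=\mathbf 1\{\tau_e\le t<\xi_e\}$. So the two greedy bases agree if $\tau_e>\xi_e$. Otherwise they differ by exchanging $e$ for the edge arriving at time $\xi_e$. Hence
$$\mathbb E(\Xi_n-\Xi_n^e)^2\le4\eta_n^2\Big(\frac{\mathbb E(\xi_e\wedge L)^3}n+L^2\,\mathbb P(\xi_e>L)\Big)=O(\eta_n^2/n).$$
The Efron–Stein inequality gives $\operatorname{Var}\Xi_n\le\sum_e\mathbb E(\Xi_n-\Xi_n^e)^2=o(n)$.

**The limit law.** Put $m_n=\mathbb E(R_n+\Xi_n)/n$. By (20) and (23), $\sqrt n(W_n-m_n)\xrightarrow{d}N(0,\sigma_k^2)$. By (22), $\mathbb E\Xi_n=O(\eta_nn)$, so $m_n\to\mu_k$.

If $\mathbb P(X\le x)=x+o(x^{3/2})$, then $\varepsilon_n(t)=o(t^{3/2}/\sqrt n)$ uniformly for $t\le L$. Now (21) and (22) give $m_n=\mu_k+o(n^{-1/2})$.

**Moments.** Suppose $\mathbb EX^p<\infty$, with $p\in\{1,2\}$. We have $W_n^p\le(kn)^{p-1}\sum_eX_e^p$. The event $\Delta(G_L)>0$ implies $\Delta(G_L-e)>0$. The latter event is independent of $X_e$ and has probability at most $2\,\mathbb P(\Delta(G_L)>0)$.

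So the exceptional event in (23) contributes $O(n^{-A})$ to $\mathbb EW_n^p$, for every $A$. The same is true of $R_n+\Xi_n$, which is $O(nL)$. For $p=2$ this gives $n\operatorname{Var}W_n\to\sigma_k^2$, completing (i). For $p=1$ it gives $\mathbb EW_n=m_n+o(1/n)$.

Under the hypothesis of (ii), $Q(u)=u-bu^2+o(u^2)$. Therefore
$$\varepsilon_n(t)=-\big(b+\tfrac12+o(1)\big)\,t^2/n$$
uniformly for $t\le L$. By (5), (14) and (18), $\mathbb E\Delta(G_t)/n\to d(t)$. Using (22), dominated convergence and (8),
$$\mathbb E\Xi_n\to-\big(b+\tfrac12\big)\int_0^\infty2t\,d(t)\,dt=-\frac{bI}2-\frac I4.$$
Adding (21) proves (ii). ∎

## 8. Proof of Theorem 2

First suppose that $\kappa(G)\le1$ and $B(G)\ne\emptyset$. We claim that $B(G)$ is then the largest $k$-component. By (16), $\kappa(G)=1$ and both inequalities there are equalities. Equality in the upper bound shows that the nontrivial $k$-component maximizes $f_G$, so it lies in $B(G)$. Equality in the lower bound shows that $B(G)$ is a part of an optimal partition, so it induces $k$ edge-disjoint spanning trees. The claim follows.

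Each non-edge not inside $B(G_t)$ lowers $D(G_t)$ by one at rate $1/n$. By (13), there are $(n^2-|B(G_t)|^2)/2+O(n)$ such non-edges. The process $D(M_t)$ decreases at rate $(n^2-|B(M_t)|^2)/(2n)$. Hence
$$j_n'(t)=-\gamma_n(t)+O(1),\qquad\gamma_n(t):=\frac1{2n}\mathbb E\big(|B(M_t)|^2-|B(G_t)|^2\big)\ge0.$$

Fix $\epsilon>0$, and let $\mathcal I^\pm$ be the interval between $s\pm\epsilon/\sqrt n$ and $s\pm2\epsilon/\sqrt n$. By Lemma 8, $j_n$ has the same limit at both ends of each interval. Together with (17), this gives
$$\int_{\mathcal I^\pm}\Big(\gamma_n(t)+\sqrt n\,\mathbb P(\kappa(G_t)\ge2)\Big)dt=o(1).$$

So there are deterministic times $t^\pm\in\mathcal I^\pm$ at which the integrand is $o(\sqrt n)$. Since $|B(M_{t^\pm})|$ is of order $n$, we get
$$|B(G_{t^\pm})|=|B(M_{t^\pm})|+o_p(\sqrt n).$$
By the claim, with probability $1-o(1)$ the set $B(G_{t^\pm})$ is the largest $k$-component of $G_{t^\pm}$.

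Realize $G(n,s/n)$ as $G_{s'}$, where $s'=s+O(1/n)\in(t^-,t^+)$. By monotonicity,
$$|B(M_{t^-})|-o_p(\sqrt n)\le N_n\le|B(M_{t^+})|+o_p(\sqrt n).$$
By Theorem 3, (10) and the central limit theorem for the binomial distribution,
$$\frac{|B(M_{t^\pm})|-n\beta(t^\pm)}{\sqrt n}\xrightarrow{\ d\ }N\Big(0,\frac{\beta(s)(1-\beta(s))}{(1-\theta(s))^2}\Big).$$
Finally, $|\beta(t^\pm)-\beta(s)|\le C\epsilon/\sqrt n$. Letting $\epsilon\to0$ proves the theorem. ∎
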